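\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\theoremstyle{definition}
\newtheorem{defin}[thm]{DEFINITION}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{REMARKS}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathds 1}
\newcommand{\I}{\mathsf I}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The enhanced area law in a magnetic field]{A short proof of the enhanced area law for the three-dimensional ideal Fermi gas in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

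\begin{abstract}
Pfeiffer and Spitzer proved that the ground-state entanglement entropy of free fermions in $\R^3$ in a constant magnetic field grows like $L^2\ln(L)$ on a dilated piecewise Lipschitz region $L\La$, and they computed the coefficient. We give a short proof of their theorem, for the same regions and the same test functions. One Hilbert--Schmidt commutator bound reduces the problem to the lines parallel to the field. The passage from polynomials to entropy functions rests on Jensen's inequality, applied to wave packets that grow longer as their energy approaches the Fermi energy. No asymptotic formula or quasi-norm estimate for Wiener--Hopf operators is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The entanglement entropy of a ground state of free fermions is the trace of a function of the Fermi projection, after this projection has been cut off to a region $L\La$. Its growth for large $L$ is known in several models. Without a magnetic field it is of the order $L^{d-1}\ln(L)$ in dimension $d$. The coefficient was predicted by Gioev and Klich \cite{GK} and established by Leschke, Sobolev and Spitzer \cite{LSS1}, on the basis of \cite{LW} for $d=1$ and of Sobolev's proof of the Widom conjecture \cite{Sob1} for $d\ge2$. In the plane, a constant magnetic field removes the logarithm \cite{CE,LSS2}. More recently, Kulikov and Dam Larsen \cite{KL} have treated rough regions and test functions without a field (they also report on a version of Widom's formula for sets of finite perimeter, due to Fournais, Dam Larsen, Seiringer and Solovej), and Ma and Zheng \cite{MZ} have treated semiclassical Schr\"odinger operators.

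In $\R^3$, a constant magnetic field confines the particles in two directions and leaves them free in the third. One therefore expects every occupied Landau level to behave like a bundle of independent one-dimensional Fermi gases along the field lines, with a contribution of the order $\ln(L)$ wherever a line crosses the boundary. This is the main result of Pfeiffer and Spitzer \cite[Theorem 4.1]{PS}, restated below as Theorem~\ref{thm:main}. Their proof, the only one we know, expands traces of powers into multiple integrals, estimates these with the help of Bessel functions, and applies the Landau--Widom asymptotics \cite{LW} on each line. To pass to non-smooth functions, it covers most of $L\La$ by long boxes and combines the Schatten--von Neumann quasi-norm bounds of \cite{Sob2} and \cite{LSS2}.

We keep the overall plan of \cite{PS}, that is, integration over field lines for polynomials, followed by an approximation argument as in \cite{LSS1}. Both parts are carried out by simpler means.

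In the first part we use only the polynomials $t^{2m-1}(1-t)$, whose traces are squares of Hilbert--Schmidt norms. The reduction to lines, including the decoupling of the Landau levels, then follows from one commutator identity (Lemma~\ref{lem:reduction}). Controlling Szeg\H o-type errors by a Hilbert--Schmidt norm is a familiar device, see Laptev and Safarov \cite{LS}. The one-dimensional asymptotics that we need is a case of the result of Landau and Widom. We derive it in Appendix~\ref{app:1d} from the combinatorial identity behind Kac's trace formula \cite{Kac}. The decoupling of endpoints for kernels of finite range, which enters there, is also central to \cite{KR}.

In the second part we write the Fermi projection as a superposition of wave packets of width $1$ and length $r=1,2,4,\dots$. By Jensen's inequality it suffices to measure how each packet is divided between $L\La$ and its complement. Each length $r\le L$ contributes $O(L^2)$, and so do all greater lengths together (Theorem~\ref{thm:bound}). This use of Jensen's inequality goes back to Berezin \cite{Ber} and Lieb \cite{Lieb}. Dyadic wave packets were used to count eigenvalues of time-frequency localization operators by Israel \cite{Isr} and by Israel and Mayeli \cite{IM}, and dyadic decompositions also underlie the quasi-norm bounds in \cite{KL,MZ}. What is special here is that the packets grow in one direction only, so that a single covering of the boundary by unit balls serves for all $r$.

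Apart from elementary analysis and the known form of the Landau projections, we use Rademacher's theorem, the area formula and the Poincar\'e--Miranda theorem. These three serve only to write the coefficient as a surface integral (Appendix~\ref{app:geo}). We do not revisit the two complementary results of \cite{PS} on the size of the remainder for polynomials (Theorem 2.3(ii) and Section 6 there), which play no role in the main theorem.

Concerning notation, we always assume $L\ge2$. The letter $C$ stands for finite constants that do not depend on $L$ and may differ between occurrences. We write $\|\cdot\|$ for Euclidean and $\mathsf L^2$-norms, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, $|\cdot|$ for Lebesgue measure, $\one_E$ for multiplication by the indicator function $1_E$, and $t_+\coloneqq\max(t,0)$.

\section{Setup}

Let the field have strength $B>0$ and direction $e_3$, and split $x\in\R^3$ as $x=(x^\perp,x^\parallel)\in\R^2\times\R$. The one-particle Hamiltonian on $\mathsf L^2(\R^3)=\mathsf L^2(\R^2)\otimes\mathsf L^2(\R)$ is
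\[
H_B\coloneqq\big(-\ii\p_1-\tfrac B2x_2\big)^2+\big(-\ii\p_2+\tfrac B2x_1\big)^2-\p_3^2
=\sum_{\ell\ge0}P_\ell\otimes\big((2\ell+1)B-\p_3^2\big)\,.
\]
The Landau projections $P_\ell$ on $\mathsf L^2(\R^2)$ are mutually orthogonal. Their kernels $p_\ell$ are explicit (see e.g.\ \cite{LSS2}) and satisfy
\begin{equation}\label{landau}
|p_\ell(u,u')|\le C_\ell\,\e^{-B\|u-u'\|^2/8}\,,\qquad \int_{\R^2}\dd u\,|p_\ell(u,u')|^2=p_\ell(u',u')=\frac B{2\pi}\,.
\end{equation}
Fix a Fermi energy $\mu>B$, and put $\mu(\ell)\coloneqq\mu-(2\ell+1)B$ and $\nu\coloneqq\lceil\frac12(\mu/B-1)\rceil$. Then $\mu(\ell)>0$ exactly for $0\le\ell<\nu$, and all further sums over $\ell$ run over this range. The Fermi projection is
\begin{equation}\label{fermi}
D\coloneqq1_{(-\infty,\mu]}(H_B)=\sum_\ell P_\ell\otimes Q_\ell\,,
\end{equation}
where the projection $Q_\ell$ on $\mathsf L^2(\R)$ is convolution with $k_\ell(z)\coloneqq\sin(\sqrt{\mu(\ell)}\,z)/(\pi z)$. We also write $P_\ell$ for $P_\ell\otimes1$ and $Q_\ell$ for $1\otimes Q_\ell$.

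The following class of sets contains the piecewise Lipschitz regions of \cite[Definition 2.1]{PS}. We list only the properties that we use.

\begin{defin}\label{def:region}
A bounded open set $\La\subset\R^3$ is a \emph{piecewise Lipschitz region} if $\overline\La$ and $\R^3\setminus\La$ are topological manifolds with boundary $\p\La$, and $\p\La$ is the union of the images of finitely many bi-Lipschitz maps $\Psi\colon[0,1]^2\to\p\La$, called charts.
\end{defin}

Fix such a region. The charts map a grid of sufficiently small mesh, proportional to $1/L$, to a $1/L$-dense subset of $\p\La$. Hence
\begin{equation}\label{cover}
\p(L\La)\text{ is covered by }K\le CL^2\text{ unit balls, with centers }c_1,\dots,c_K\,.
\end{equation}
By Rademacher's theorem, $\p\La$ has a tangent plane, with unit normal $n(v)$, at almost every point $v$ with respect to the surface measure $\mathcal H^2$. We set
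\[
\sigma(\La)\coloneqq\int_{\p\La}\dd\mathcal H^2(v)\,|n(v)\cdot e_3|\,,\qquad
\La_u\coloneqq\{z\in\R:(u,z)\in\La\}\quad(u\in\R^2)\,.
\]
The localized Fermi projection is
\[
D(L\La)\coloneqq XDX\,,\qquad\text{where}\quad X\coloneqq\one_{L\La}\,,\quad Y\coloneqq1-X\,.
\]
It is compact, since $XD$ is Hilbert--Schmidt, and its spectrum lies in $[0,1]$. For $\gamma>0$, the $\gamma$-R\'enyi entanglement entropy is $S_\gamma(L\La)\coloneqq\tr h_\gamma(D(L\La))$. Here
\[
h_\gamma(t)\coloneqq\frac{\ln(t^\gamma+(1-t)^\gamma)}{1-\gamma}\quad(\gamma\ne1)\,,\qquad h_1(t)\coloneqq-t\ln(t)-(1-t)\ln(1-t)\,,
\]
with $0\ln(0)\coloneqq0$. For continuous $h$ on $[0,1]$ that vanishes and is H\"older continuous at both endpoints, let
\[
\I(h)\coloneqq\frac1{4\pi^2}\int_0^1\dd t\,\frac{h(t)}{t(1-t)}\,.
\]
One has $\I(h_\gamma)=(1+\gamma)/(24\gamma)$, see \cite{LSS1}. We begin with a family of polynomials.

\begin{thm}\label{thm:poly}
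Let $m\in\N$ and $f_m(t)\coloneqq t^{2m-1}(1-t)$, so that $\I(f_m)=1/(4\pi^2(2m-1))$. Then
\[
\lim_{L\to\infty}\frac{\tr f_m(D(L\La))}{L^2\ln(L)}=\frac{\nu B}\pi\,\I(f_m)\,\sigma(\La)\,.
\]
\end{thm}

\section{Proof of Theorem \ref{thm:poly}}

We first reduce the trace to an integral over field lines and then take the limit under the integral. For a bounded Borel set $J\subset\R$, let
\[
W_{\ell,m}(J)\coloneqq\big\|(\one_JQ_\ell)^m\one_{\R\setminus J}\big\|_2^2\,,
\]
where the operators act on $\mathsf L^2(\R)$.

\begin{lemma}\label{lem:reduction}
For every $m\in\N$,
\[
\Big(\tr f_m(D(L\La))\Big)^{1/2}=L\,\Big(\frac B{2\pi}\sum_\ell\int_{\R^2}\dd u\,W_{\ell,m}(L\La_u)\Big)^{1/2}+O(L)\,.
\]
\end{lemma}

\begin{proof}
With $T\coloneqq XDX$ we have $(XD)^m=T^{m-1}XD$ and $XDYDX=T-T^2$. Therefore the left-hand side equals $\|(XD)^mY\|_2$.

By \eqref{fermi}, $DP_\ell=P_\ell Q_\ell$, and so
\begin{equation}\label{intertwine}
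(XD)P_\ell-P_\ell(XQ_\ell)=[X,P_\ell]\,Q_\ell\eqqcolon E_\ell\,.
\end{equation}
The operator $E_\ell$ has the kernel
\[
\big(1_{L\La}(x)-1_{L\La}(y^\perp,x^\parallel)\big)\,p_\ell(x^\perp,y^\perp)\,k_\ell(x^\parallel-y^\parallel)\,.
\]
Put $w\coloneqq x^\perp-y^\perp$. The first factor vanishes unless $x$ is within distance $\|w\|$ of $\p(L\La)$. By \eqref{cover}, these $x$ form a set of volume at most $CL^2(1+\|w\|)^3$. Thus \eqref{landau} gives
\[
\|E_\ell\|_2^2\le CL^2\,\|k_\ell\|^2\int_{\R^2}\dd w\,(1+\|w\|)^3\,\e^{-B\|w\|^2/4}\le CL^2\,.
\]
Since $XD$ and $XQ_\ell$ are contractions, iterating \eqref{intertwine} yields $\|(XD)^mP_\ell-P_\ell(XQ_\ell)^m\|_2\le CmL$. We sum over $\ell$, use $D\sum_\ell P_\ell=D$, and multiply by $Y$ from the right. This gives
\[
\Big\|(XD)^mY-\sum_\ell P_\ell(XQ_\ell)^mY\Big\|_2\le CmL\,.
\]
The terms of the sum have mutually orthogonal ranges, so their squared Hilbert--Schmidt norms add up. The operator $(XQ_\ell)^mY$ acts on each vertical line separately. If $G_{y^\perp}$ denotes its kernel on the line above $y^\perp$, then $P_\ell(XQ_\ell)^mY$ has the kernel $p_\ell(x^\perp,y^\perp)\,G_{y^\perp}(x^\parallel,y^\parallel)$. By \eqref{landau} and the substitution $y^\perp=Lu$,
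\[
\|P_\ell(XQ_\ell)^mY\|_2^2=\frac B{2\pi}\,L^2\int_{\R^2}\dd u\,W_{\ell,m}(L\La_u)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
By Lemma~\ref{lem:slices}, almost every $\La_u$ is a finite union of intervals with disjoint closures, and the number $N(u)$ of endpoints satisfies $\int\dd u\,N(u)=\sigma(\La)<\infty$. For such $u$, Lemma~\ref{lem:1d} states that
\[
\frac{W_{\ell,m}(L\La_u)}{\ln(L)}\le CN(u)\qquad\text{and}\qquad\lim_{L\to\infty}\frac{W_{\ell,m}(L\La_u)}{\ln(L)}=2\,\I(f_m)N(u)\,,
\]
with $C$ independent of $u$ because $\La$ is bounded. Divide the identity of Lemma~\ref{lem:reduction} by $L\sqrt{\ln(L)}$, apply dominated convergence, and take squares.
\end{proof}

\section{Entanglement entropy}

We can now prove the theorem of Pfeiffer and Spitzer.

\begin{thm}[{\cite[Theorem 4.1]{PS}}]\label{thm:main}
Let $\La\subset\R^3$ be a piecewise Lipschitz region and $\mu>B>0$. Let $h\colon[0,1]\to\R$ be continuous with $h(0)=h(1)=0$, and $\beta$-H\"older continuous at $0$ and $1$ for some $0<\beta\le1$. Then $h(D(L\La))$ is trace class and, as $L\to\infty$,
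\begin{equation}\label{main}
\tr h(D(L\La))=L^2\ln(L)\,\frac{\nu B}\pi\,\I(h)\int_{\p\La}\dd\mathcal H^2(v)\,|n(v)\cdot e_3|+o(L^2\ln(L))\,.
\end{equation}
In particular, for every $\gamma>0$,
\[
S_\gamma(L\La)=L^2\ln(L)\,\nu B\,\frac{1+\gamma}{24\gamma\pi}\int_{\p\La}\dd\mathcal H^2(v)\,|n(v)\cdot e_3|+o(L^2\ln(L))\,.
\]
\end{thm}

\begin{proof}
Let $g(t)\coloneqq\min(t,1-t)^{\beta/2}$. Theorem~\ref{thm:bound} below shows that $\tr g(D(L\La))\le CL^2\ln(L)$. Since $|h|\le Cg^2\le Cg$, the operator $h(D(L\La))$ is trace class.

Let $\varepsilon>0$. The quotient $h/g$ tends to zero at both endpoints, so there is a continuous $h_0$ with compact support in $(0,1)$ such that $|h-h_0|\le\varepsilon g$. By the Weierstrass theorem in the variable $t^2$, there is a polynomial $q$ with
\[
\Big|\frac{h_0(t)}{t(1-t)}-q(t^2)\Big|\le\varepsilon\,,\qquad 0<t<1\,.
\]
The function $f(t)\coloneqq t(1-t)q(t^2)$ is a linear combination of the $f_m$, so \eqref{main} holds for $f$ by Theorem~\ref{thm:poly}. Moreover, $|h-f|\le2\varepsilon g$, because $t(1-t)\le g(t)$. Consequently,
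\[
\limsup_{L\to\infty}\Big|\frac{\tr h(D(L\La))}{L^2\ln(L)}-\frac{\nu B}\pi\,\I(h)\,\sigma(\La)\Big|\le2\varepsilon\Big(C+\frac{\nu B}\pi\,\I(g)\,\sigma(\La)\Big)\,.
\]
Letting $\varepsilon\to0$ proves \eqref{main}. The function $h_\gamma$ satisfies the hypotheses with any $\beta<\min(\gamma,1)$.
\end{proof}

\begin{remarks}
(i) For a polynomial $f$ with $f(0)=0$, apply \eqref{main} to the real and imaginary parts of $f(t)-tf(1)$ and add $f(1)$ times $\tr D(L\La)=L^3|\La|\frac B{2\pi^2}\sum_\ell\sqrt{\mu(\ell)}$. This gives the two-term expansion of \cite[Theorem 2.3(i)]{PS}.

(ii) The proof applies to every bounded Borel set $\La$ that satisfies \eqref{cover}, with $\int\dd u\,N(u)$ in place of $\sigma(\La)$. Indeed, let $N_L(u)$ count the balls in \eqref{cover} that meet the vertical line above $Lu$. Then $\int\dd u\,N_L(u)\le C$, and the line above $u$ meets $\p\La$ in at most $\liminf_{L\in\N}N_L(u)$ points. By Fatou's lemma, almost every $\La_u$ is, up to finitely many points, a finite union of intervals with disjoint closures, and the number $N(u)$ of their endpoints is integrable.
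\end{remarks}

\section{A Schatten--von Neumann bound from Jensen's inequality}

Since $\|XDY\|_{2\alpha}^{2\alpha}=\tr\big(D(L\La)-D(L\La)^2\big)^\alpha$, the next theorem is a quasi-norm bound of the kind proved in \cite[Section 5]{PS}. Its proof, however, uses no properties of quasi-norms.

\begin{thm}\label{thm:bound}
Let $0<\alpha\le1$ and $g(t)\coloneqq\min(t,1-t)^\alpha$. Then $\tr g(D(L\La))\le CL^2\ln(L)$.
\end{thm}

\begin{proof}
\emph{Wave packets.} Throughout, $r$ runs over $1,2,4,\dots$, and constants do not depend on $r$. Choose a real smooth function $\chi$, supported in $[\frac12,2]$, with $\sum_r\chi(rs)^2=1$ for $0<s\le1$. Put
\[
F_r\coloneqq\chi\big(r(1-H_B/\mu)\big)\,.
\]
Then $\sum_rF_r^2=D$ strongly, because $H_B\ge0$ and $\mu$ is not an eigenvalue of $H_B$. The kernel of $F_r$ is
\[
F_r(x,y)=\sum_\ell p_\ell(x^\perp,y^\perp)\int_\R\frac{\dd\xi}{2\pi}\,\e^{\ii\xi(x^\parallel-y^\parallel)}\,\chi\Big(\frac r\mu\big(\mu(\ell)-\xi^2\big)\Big)\,.
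\]
This formula shows that $\psi_{r,y}\coloneqq F_r(\cdot,y)$ lies in the range of $D$. As a function of $\xi$, the last factor is supported within distance $C/r$ of $\pm\sqrt{\mu(\ell)}$, and its $j$th derivative is $O(r^j)$. Integration by parts and \eqref{landau} therefore give, for every $M$,
\begin{equation}\label{decay}
|\psi_{r,y}(x)|\le\frac{C_M}r\,\big(1+\|x-y\|_r\big)^{-M}\,,\qquad\text{where }\|x\|_r\coloneqq\|(x^\perp,x^\parallel/r)\|\,.
\end{equation}
We fix $M\ge\frac32+\frac4\alpha$.

\emph{Jensen's inequality.} Let $(\varphi_i)$ be an orthonormal basis of the range of $D$ consisting of eigenvectors of the compact operator $DXD$, with eigenvalues $\lambda_i\in[0,1]$. The non-zero $\lambda_i$ are the non-zero eigenvalues of $XDX$, with the same multiplicities. Since $\langle\psi_{r,y},\varphi_i\rangle=(F_r\varphi_i)(y)$, we have $\sum_r\int\dd y\,|\langle\psi_{r,y},\varphi_i\rangle|^2=1$, and hence
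\[
\tr g(D(L\La))=\sum_r\int_{\R^3}\dd y\,\sum_ig(\lambda_i)\,|\langle\psi_{r,y},\varphi_i\rangle|^2\,.
\]
For $\psi$ in the range of $D$, the weights $|\langle\psi,\varphi_i\rangle|^2$ sum to $\|\psi\|^2$, and $\sum_i\lambda_i|\langle\psi,\varphi_i\rangle|^2=\|X\psi\|^2$. As $g$ is concave, Jensen's inequality yields
\begin{equation}\label{jensen}
\tr g(D(L\La))\le\sum_r\int_{\R^3}\dd y\,\|\psi_{r,y}\|^{2-2\alpha}\,b_{r,y}^{\,\alpha}\,,\qquad b_{r,y}\coloneqq\min\big(\|X\psi_{r,y}\|^2,\|Y\psi_{r,y}\|^2\big)\,.
\end{equation}

\emph{Summation.} Let $\rho_r(y)$ be the distance from $y$ to $\p(L\La)$ in the norm $\|\cdot\|_r$. Integrating the square of \eqref{decay} gives
\[
\|\psi_{r,y}\|^2\le\frac Cr\,,\qquad b_{r,y}\le\frac Cr\,\min\Big(1,\frac Lr\Big)\,,\qquad b_{r,y}\le\frac Cr\,\big(1+\rho_r(y)\big)^{3-2M}\,.
\]
For the second bound, note that $L\La$ lies in a horizontal slab of thickness $CL$, so that $\|X\psi_{r,y}\|^2\le CL/r^2$. For the third, note that the ellipsoid $\{x:\|x-y\|_r<\rho_r(y)\}$ lies entirely inside or entirely outside $L\La$, so that $b_{r,y}$ is at most the integral of $|\psi_{r,y}|^2$ over the complement of this ellipsoid. Taking the geometric mean of these two bounds, we see that the integrand in \eqref{jensen} is at most
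\[
\frac Cr\,\min\Big(1,\frac Lr\Big)^{\alpha/2}\big(1+\rho_r(y)\big)^{-4}\,.
\]
Because $\|\cdot\|_r\le\|\cdot\|$, one of the centers in \eqref{cover} satisfies $\|y-c_j\|_r\le1+\rho_r(y)$. Therefore
\[
\int_{\R^3}\dd y\,\big(1+\rho_r(y)\big)^{-4}\le16\sum_{j=1}^K\int_{\R^3}\dd y\,\big(1+\|y-c_j\|_r\big)^{-4}\le CL^2r\,.
\]
Altogether, $\tr g(D(L\La))\le CL^2\sum_r\min(1,L/r)^{\alpha/2}\le CL^2\ln(L)$.
\end{proof}

\appendix

\section{A geometric lemma}\label{app:geo}

We use two standard results. The area formula \cite[Theorem 2.91]{AFP}, applied to the map $v\mapsto v^\perp$ on the rectifiable set $\p\La$, states that for Borel sets $E\subset\p\La$,
\begin{equation}\label{area}
\int_{\R^2}\dd u\,\#\{v\in E:v^\perp=u\}=\int_E\dd\mathcal H^2(v)\,|n(v)\cdot e_3|\,.
\end{equation}
The Poincar\'e--Miranda theorem \cite{Kul} states that a continuous map $\Phi$ from a closed box in $\R^3$ to $\R^3$ has a zero if each component $\Phi_j$ is negative on the face where the $j$th variable is smallest and positive on the opposite face. It takes the place of the intersection numbers in \cite[Appendix A]{PS}.

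\begin{lemma}\label{lem:slices}
Let $\La$ be a piecewise Lipschitz region. For almost every $u\in\R^2$, the set $\La_u$ is a finite, possibly empty, union of bounded open intervals with disjoint closures. The number $N(u)$ of their endpoints satisfies $\int_{\R^2}\dd u\,N(u)=\sigma(\La)<\infty$.
\end{lemma}

\begin{proof}
Call $v\in\p\La$ \emph{regular} if $v=\Psi(w_0)$ for a chart $\Psi$ that is differentiable at $w_0\in(0,1)^2$, and the range of $\Psi'(w_0)$ does not contain $e_3$. This range is a plane, as $\Psi$ is bi-Lipschitz. By Rademacher's theorem, $n(v)\cdot e_3=0$ at almost every point that is not regular. Since $\mathcal H^2(\p\La)<\infty$, formula \eqref{area} shows that almost every vertical line meets $\p\La$ in finitely many points, all of them regular, and that the integral of their number is $\sigma(\La)$. It remains to show that at each of these points $v$ the line passes from one of the sets $\La$ and $\R^3\setminus\overline\La$ to the other.

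Suppose instead that it lies in the same set, say $G$, on both sides of $v$. After translations and a linear change of coordinates fixing $e_3$, we may assume that $v=0$, $w_0=0$ and $\Psi(w)=(w,0)+o(\|w\|)$. Choose $\varepsilon>0$ so small that
\[
\|\Psi(w)-(w,0)\|<\varepsilon/2\ \text{ for }w\in[-\varepsilon,\varepsilon]^2\,,\qquad te_3\in G\ \text{ for }0<|t|\le\varepsilon\,.
\]
As $G\cup\p\La$ is a manifold with boundary $\p\La$, the point $0$ has a neighborhood $U\subset\{x:\|x\|<\varepsilon/2\}$ in this manifold such that $U\cap G$ is path connected. Hence there is a path $\eta\colon[-1,1]\to G$ from $\varepsilon e_3$ to $-\varepsilon e_3$ that follows the vertical axis except for a detour in $U\cap G$. In particular, $\|\eta(t)^\perp\|<\varepsilon/2$ for all $t$. The map $\Phi(w,t)\coloneqq\Psi(w)-\eta(t)$ on $[-\varepsilon,\varepsilon]^2\times[-1,1]$ then satisfies the Poincar\'e--Miranda conditions and has a zero. Thus $G$ meets $\p\La$, which is a contradiction.
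\end{proof}

\section{The one-dimensional asymptotics}\label{app:1d}

The limit in the following lemma is due to Landau and Widom \cite{LW}. We include a direct proof, in which the sine kernel is cut off so that the endpoints decouple and Kac's argument \cite{Kac} applies.

\begin{lemma}\label{lem:1d}
Let $J\subset\R$ be a finite union of bounded open intervals with disjoint closures and with $N$ endpoints in total. Then, for $m\in\N$ and $0\le\ell<\nu$,
\[
W_{\ell,m}(LJ)\le CN\ln(L)\qquad\text{and}\qquad\lim_{L\to\infty}\frac{W_{\ell,m}(LJ)}{\ln(L)}=\frac N{2\pi^2(2m-1)}\,.
\]
The constant in the inequality depends only on $\mu(\ell)$ and on an upper bound for $|J|$.
\end{lemma}

\begin{proof}
We may assume that $J\neq\emptyset$. We drop the index $\ell$, and in this proof $X\coloneqq\one_{LJ}$ and $Y\coloneqq1-X$. The inequality follows from
\[
\|(XQ)^mY\|_2^2\le\|XQY\|_2^2=\int_\R\dd z\,k(z)^2\,\big|LJ\setminus(LJ+z)\big|\le N\int_\R\dd z\,k(z)^2\min(|z|,L|J|)
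\]
and $|k(z)|\le C/(1+|z|)$. For the limit, constants may depend on $J$ and $m$.

\emph{Cutting off the kernel.} Let $d\coloneqq2m-1$ and $R\coloneqq\delta L$, where $\delta>0$ is fixed so that distinct endpoints of $J$ are more than $2d\delta$ apart. Let $A$ be convolution with the even function
\[
a(z)\coloneqq k(z)\,(1-|z|/R)_+\,.
\]
The Fourier multiplier $\hat k$ of $Q$ is an indicator function, and $\hat a$ is its convolution with a Fej\'er kernel. Thus $0\le\hat a\le1$. Furthermore, $|k(z)-a(z)|\le\min(1/R,1/|z|)$, so $\|k-a\|^2\le4/R$. It follows that $\|XQ-XA\|_2^2=L|J|\,\|k-a\|^2\le C$. Since $XQ$ and $XA$ are contractions,
\begin{equation}\label{cutoff}
\|(XQ)^mY\|_2=\|(XA)^mY\|_2+O(1)\,.
\end{equation}

\emph{Decoupling the endpoints.} For $z\in\R^d$ put $s_i\coloneqq z_1+\dots+z_i$. Writing out the square of the kernel of $(XA)^mY$, we obtain
\[
\|(XA)^mY\|_2^2=\int_{\R^d}\dd z\,a(z_1)\cdots a(z_d)\,a(s_d)\,\big|\{y\notin LJ:\ y+s_1,\dots,y+s_d\in LJ\}\big|\,.
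\]
Only $z\in[-R,R]^d$ contribute. Any $y$ in the last set is then within $R$ of an endpoint of $LJ$, and all $y+s_i$ are within $2dR$ of this endpoint. Within that distance, $LJ$ coincides with a half-line. So each left endpoint contributes the length $\Theta(z)\coloneqq(\min_{1\le i\le d}s_i)_+$, and each right endpoint the length $\Theta(-z)$. Since $a$ is even,
\begin{equation}\label{halfline}
\|(XA)^mY\|_2^2=N\int_{\R^d}\dd z\,a(z_1)\cdots a(z_d)\,a(s_d)\,\Theta(z)\,.
\end{equation}

\emph{Averaging over cyclic shifts.} Extend $z_1,\dots,z_d$ periodically and put $s_0\coloneqq0$. We claim that
\[
\sum_{j=0}^{d-1}\Theta(z_{j+1},\dots,z_{j+d})=(s_d)_+\,.
\]
If $s_d\le0$, every term vanishes. If $s_d>0$, let $t_j\coloneqq\min_{i\ge j}s_i$. As $s_{i+d}=s_i+s_d$, the $j$th term equals $(t_{j+1}-s_j)_+=t_{j+1}-t_j$, and the sum is $t_d-t_0=s_d$. This proves the claim. The other factors in \eqref{halfline} are invariant under cyclic shifts of $z$. Hence, with $a^{*d}$ the $d$-fold convolution,
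\[
\|(XA)^mY\|_2^2=\frac Nd\int_0^R\dd s\,s\,a(s)\,a^{*d}(s)\,.
\]
Because $\hat k^d=\hat k$, Plancherel's theorem gives $\|a^{*d}-k\|\le d\,\|a-k\|\le CR^{-1/2}$. As $|s\,a(s)|\le1$, the Cauchy--Schwarz inequality shows that replacing $a^{*d}$ by $k$ changes the last integral by $O(1)$. Finally,
\[
\int_0^R\dd s\,s\,a(s)\,k(s)=\int_0^R\dd s\,\frac{\sin^2(\sqrt{\mu(\ell)}\,s)}{\pi^2s}\Big(1-\frac sR\Big)=\frac{\ln(L)}{2\pi^2}+O(1)\,.
\]
Together with \eqref{cutoff}, this proves the lemma.
\end{proof}

\end{document}
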